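# Binding and stability of arbitrary unitary graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ equal-mass particles whose resonant pairs form an arbitrary graph. It has been conjectured that trees and graphs with loops require different 3-body forces and have different Efimov scaling factors. We disprove this conjecture and replace it by results valid for all graphs. For the Hamiltonian on which it was based, a graph collapses if and only if some connected triplet carries no 3-body force. Otherwise, every one-particle separation energy is at most a universal multiple of the trimer energy, uniformly in $N$ and in the cutoff. The binding energy is then fixed, up to universal factors, by the largest number of disjoint connected triplets. For any monotone local 3-body repulsion, a universal multiple of the force that stabilizes the weakest trimer stabilizes every graph, and closing a line of $N$ particles into a circle changes the required strength by at most a factor $1+O(1/N)$. Finally, we prove that the two Efimov exponents are incommensurate. Only complete graphs and triangle-free graphs can therefore have a discrete scaling symmetry.

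## I. Introduction

Two particles with an infinite scattering length have no low-energy scale [1]. Three such particles do: their ground state collapses as the range of the force vanishes [2], and the 3-body force that prevents this introduces a new parameter [3]. What remains of scale invariance is the discrete symmetry behind the Efimov effect [4]. For equal masses, its factor is $22.7$ with three resonant pairs (the $\Delta$ trimer) and $1986.1$ with two (the $\Lambda$ trimer) [5].

Contessi, Kirscher and Pavon Valderrama [6], extending their study of two-species clusters [7], described larger systems by a *unitary graph*. Its vertices are distinguishable particles and its edges are the resonant pairs. They computed the six connected 4-body graphs and three 5-body graphs, with a 3-body force calibrated on either trimer. From these data they conjectured that

- trees are renormalized by the $\Lambda$ force and scale with $1986.1$;
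- graphs with a loop collapse under the $\Lambda$ force, need the $\Delta$ force, and scale with $22.7$.

They also proposed that the binding energy of small clusters is roughly proportional to the number of interacting triplets.

Other work has treated particular graphs. For identical bosons, Monte Carlo calculations show saturation [8] and a dependence of large clusters on the 3-body regulator [9]. Naidon studied the 4-circle [10] and, as quoted in [6], obtained a very large binding energy. On the rigorous side, Ferretti and Teta constructed semibounded zero-range Hamiltonians for bosons with an impurity, and for bosons with additional 3- and 4-body contact repulsions [11]. Triay and Visconti proved a lower bound linear in $N$ for attractive bosons with a 3-body repulsion and $N$-dependent potentials [12]. These rigorous results do not cover general graphs or the running couplings of [6].

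Here we settle the conjecture analytically. Section III bounds the separation energy of any particle from any graph, which yields the exact collapse criterion and a two-sided law for binding. Section IV compares loops with trees for 3-body forces of arbitrary monotone shape and arbitrary running. Section V classifies the discrete scaling symmetries.

## II. Theory and methodology

### A. Description of the $N$-body system

We set $\hbar=m=1$ and use the Hamiltonian of [6] for a graph $G$:

$$
H=-\frac12\sum_i\nabla_i^2+c(\lambda)\sum_{e\in G}\mathrm e^{-\lambda^2r_e^2/4}+d(\lambda)\sum_{t\in\mathcal G}\mathrm e^{-\lambda^2\sigma_t^2/4}.
\tag{1}
$$

Here $r_e$ is the length of the edge $e$, and $\mathcal G$ is the set of triplets on which the 3-body force acts. For $t=\{i<j<k\}$ we put $\sigma_t^2=r_{ij}^2+r_{ik}^2$. By the triangle inequality, relabeling the three particles changes $\sigma_t^2$ by at most a factor of 3.

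The coupling $c(\lambda)=-c\lambda^2/4$ is tuned exactly to the first zero-energy resonance. Measuring lengths in units of $2/\lambda$ turns $H$ into $(\lambda^2/4)\,h_g(G)$, where

$$
h_g(G)=-\frac12\sum_i\nabla_i^2-c\sum_{e\in G}\mathrm e^{-r_e^2}+g\sum_{t\in\mathcal G}\mathrm e^{-\sigma_t^2},\qquad g=\frac{4d(\lambda)}{\lambda^2}.
\tag{2}
$$

We define $b_g(G)=-\inf\operatorname{spec}h_g(G)\ge0$ and the binding energy $B(G)=\lambda^2b_g(G)/4$. It is measured from complete breakup, whether the bottom of the spectrum is a bound state or a threshold. *Collapse* means that $B(G)$ is unbounded as $\lambda\to\infty$.

The pair operator $-\nabla^2-c\,\mathrm e^{-r^2}$ is nonnegative. Its zero-energy solution $u=\theta(r)/r$ is smooth and positive, with $\theta(0)=0$ and $\theta(\infty)=1$. Since $\theta''=-c\,\mathrm e^{-r^2}\theta$, we have $0\le\theta\le1$ and $0\le\theta'\le\theta/r$, and $\theta'$ has a Gaussian tail.

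We will use the IMS localization formula [13]. If real Lipschitz functions satisfy $\sum_\alpha J_\alpha^2=1$, then as quadratic forms

$$
h=\sum_\alpha J_\alpha\,(h-\mathcal L)\,J_\alpha,\qquad \mathcal L=\frac12\sum_\alpha|\nabla J_\alpha|^2 .
\tag{3}
$$

Constants called *universal* are independent of $G$, $N$, $\lambda$ and the 3-body force.

### B. Characterization of the unitary graphs

A triplet is *connected* if it contains two or three edges, so that it is a $\Lambda$ or a $\Delta$. We call $G$ *protected* if $\mathcal G$ contains every connected triplet. This includes the choice made in the numerical work of [6], where $\mathcal G$ contains all triplets. We write $\nu(G)$ for the largest number of vertex-disjoint connected triplets.

A subsystem inherits the edges and triplets that it contains, and $G-v$ is the subsystem without particle $v$. Placing trial states of disjoint subsystems $G_1,\dots,G_n$ far from one another gives

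$$
b_g(G)\ge b_g(G_1)+\dots+b_g(G_n).
\tag{4}
$$

### C. The 3-body input

We need one fact about trimers. It is a quantitative form of the Efimov effect, for which variational proofs are known [14]. We derive it because the support of the trial state matters below.

**Lemma 1.** *There are universal $a>0$ and $R_0\ge1$ with the following property. For each $R\ge R_0$, the $\Lambda$ system has a normalized state with $\langle h_0\rangle\le-a/R^2$ that vanishes unless $\sigma\ge R$ for every labeling.*

*Proof.* Let $\mathbf x,\mathbf y$ be the positions of the outer particles relative to the central one, in units of a large length $\mu$. The internal Hamiltonian is $\mu^{-2}$ times

$$
-\nabla_x^2-\nabla_y^2-\nabla_x\!\cdot\!\nabla_y+V_\mu(x)+V_\mu(y),\qquad V_\mu(r)=-c\mu^2\mathrm e^{-\mu^2r^2}.
$$

Denote its quadratic form by $q$. Put $u_\mu(r)=\theta(\mu r)/r\le 1/r$ and $\rho^2=x^2+y^2$.

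Take $\varphi=u_\mu(x)u_\mu(y)F(\rho)$. Here $F=1$ on $[1,4]$, and $F$ decreases linearly in $\ln\rho$ to zero at $\mathrm e^{-L}$ and at $4\mathrm e^{L}$. The mixed derivative contributes nothing to $q(\varphi)$, because $\hat{\mathbf x}\cdot\hat{\mathbf y}$ averages to zero. Integrating by parts with the zero-energy equation gives

$$
q(\varphi)=\int u_\mu(x)^2u_\mu(y)^2F'(\rho)^2\,d^3x\,d^3y\le8\pi^3\int F'^2\rho\,d\rho=\frac{16\pi^3}{L}.
$$

Next take $\eta=(\hat{\mathbf x}\cdot\hat{\mathbf y})\,\zeta(x)\zeta(y)$, with $\zeta\ge0$ smooth, nonzero and supported in $(1,2)$. Since $V_\mu\le0$, we have $q(\eta)\le D$ with $D>0$ independent of $\mu$. On the support of $\eta$ we have $F=1$, so only the mixed derivative acts on $\varphi$:

$$
q(\eta,\varphi)=-\int(\hat{\mathbf x}\cdot\hat{\mathbf y})^2\zeta(x)\zeta(y)\,u_\mu'(x)u_\mu'(y)\,d^3x\,d^3y\;\xrightarrow{\ \mu\to\infty\ }\;-\frac{16\pi^2}{3}\Big(\int\zeta\,dr\Big)^2\equiv-\beta .
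$$

For large $\mu$, therefore, $q(\varphi+\epsilon\eta)\le16\pi^3/L-\epsilon\beta+\epsilon^2D$ for $\epsilon>0$. Choosing $\epsilon=\beta/2D$ and $L=128\pi^3D/\beta^2$ makes this at most $-\beta^2/8D$. The norm of $\varphi+\epsilon\eta$ is bounded independently of $\mu$, and the state vanishes for $\rho<\mathrm e^{-L}$. Restoring the units and setting $R=\mu\,\mathrm e^{-L}/\sqrt3$ proves the lemma. ∎

A third edge only lowers the energy. Hence any connected triplet $t$, with any non-increasing 3-body potential $w(\sigma)$, has binding

$$
b(t)\ge a/R^2-w(R)\qquad(R\ge R_0).
\tag{5}
$$

For $w=g\,\mathrm e^{-\sigma^2}$ we choose $R^2=M\ln(2+g)$ with a large universal $M$. Then $w(R)\ln(2+g)\le2^{2-M}\le a/2M$, so that

$$
b_g(t)\ge\frac{a_1}{\ln(2+g)},\qquad a_1=\frac a{2M}.
\tag{6}
$$

## III. The $N$-body sector

### A. Renormalization

The central estimate bounds the energy needed to remove one particle.

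**Theorem 1.** *There is a universal $C$ such that, for every protected graph $G$, every particle $v$ and every $g>0$,*

$$
0\le b_g(G)-b_g(G-v)\le\frac{C}{\ln(1+g)} .
\tag{7}
$$

The idea is that at most one neighbor can come close to $v$ without paying the 3-body repulsion, and a single resonant pair does not bind. Because $v$ may have arbitrarily many distant neighbors, we first control their total attraction. Cell counting of the kind used here is standard in stability proofs; see [12].

**Lemma 2.** *Let $A$ be any set of other particles at distance at least $R\ge0$ from $v$. Then, with a universal $C_1$,*

$$
c\sum_{k\in A}\mathrm e^{-r_{vk}^2}-\frac g2\sum_{\{k,l\}\subset A}\mathrm e^{-\sigma_{vkl}^2}\le\tau\equiv C_1\Big(\mathrm e^{-R^2/2}+\frac1g\Big).
\tag{8}
$$

*Proof.* Put $y_k=\mathrm e^{-r_{vk}^2}\le\delta\equiv\mathrm e^{-R^2}$. Split $A$ into the labels above and below $v$, and discard the repulsion between the two parts.

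For labels above $v$, we have $\mathrm e^{-\sigma_{vkl}^2}=y_ky_l$. If $Y$ is the sum of these $y_k$, then $\sum_{k<l}y_ky_l\ge\frac12(Y-\delta)_+^2$. This part contributes at most $cY-\frac g4(Y-\delta)_+^2\le c\delta+c^2/g$.

For labels below $v$, tile space with cubes of diameter 1 and keep only the repulsion of pairs $k,l$ in the same cube. Suppose a cube contains $k_1<\dots<k_n$. For $\alpha<\beta$ the triplet $\{k_\alpha,k_\beta,v\}$ has $\mathrm e^{-\sigma^2}\ge y_{k_\alpha}/3$. The cube thus contributes at most

$$
\sum_\alpha y_{k_\alpha}\Big[c-\frac g6(n-\alpha)\Big]\le c\Big(1+\frac{6c}g\Big)\max_\alpha y_{k_\alpha},
$$

since at most $1+6c/g$ brackets are positive. Finally, $y_k\le\mathrm e^{-R^2/2}\mathrm e^{-r_{vk}^2/2}$, and the maxima of $\mathrm e^{-r^2/2}$ over the cubes have a bounded sum. ∎

*Proof of Theorem 1.* The first inequality follows from (4). For the second, let $W_v$ be the sum of the 3-body terms of (2) that contain $v$. Put $R^2=(\ln g)/40$, and fix $g_0\ge2$ such that

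$$
\tfrac12\sqrt g\ge\max\{2c,\ \pi^2/4R^2\}\qquad\text{for }g\ge g_0 .
\tag{9}
$$

For $g<g_0$, drop the kinetic energy of $v$ and apply Lemma 2, with radius zero, to all its neighbors. This gives $b_g(G)\le b_g(G-v)+C_1(1+1/g)$, which implies (7) in this range.

Now let $g\ge g_0$. Every connected triplet with $\sigma^2\le20R^2$ costs at least $\sqrt g$. Enumerate the neighbors of $v$ as $j=1,\dots,n$. Let the angle $\vartheta_j$ be $0$ for $r_{vj}\le R$, be $\pi/2$ for $r_{vj}\ge2R$, and be linear in between. Define

$$
J_j=\cos\vartheta_j\prod_{k<j}\sin\vartheta_k,\qquad J_0=\prod_{k=1}^n\sin\vartheta_k .
$$

These are polar coordinates on a unit sphere. Hence $\sum_{\alpha=0}^n J_\alpha^2=1$ and $\sum_{\alpha=0}^n|\nabla J_\alpha|^2\le\sum_j|\nabla\vartheta_j|^2$.

If $n_v$ neighbors lie within $2R$ of $v$, it follows that $\mathcal L\le\pi^2n_v/4R^2$. Any two of these neighbors form with $v$ a connected triplet with $\sigma^2\le(2R)^2+(4R)^2$. Using $n_v\le1+\binom{n_v}2$ and (9), we obtain

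$$
\mathcal L\le\frac{\pi^2}{4R^2}+\frac12W_v .
\tag{10}
$$

It remains to bound $h_g(G)-\frac12W_v$ on the support of each $J_\alpha$.

On the support of $J_0$, all neighbors are at least $R$ from $v$. Lemma 2 gives the lower bound $-b_g(G-v)-\tau$.

On the support of $J_j$ we have $r_{vj}\le2R$. We divide the operator into four parts.

1. The terms involving neither $v$ nor $j$ form $h_g(G-v-j)$. By (4), this is at least $-b_g(G-v)$.
2. The kinetic energies of $v$ and $j$, together with their mutual attraction, form a nonnegative operator.
3. Suppose a third particle $k$ is joined to $v$ or $j$ by an edge shorter than $R$. Its short edges to them contribute at least $-2c$. The triplet $\{v,j,k\}$ is connected and has $\sigma^2\le13R^2$, so half of its repulsion compensates for this by (9).
4. The remaining edges at $v$ and at $j$ have length at least $R$. We apply Lemma 2 once at $v$ and once at $j$, at a total cost of $2\tau$. The triplets used are $\{v,k,l\}$ and $\{j,k,l\}$ with $k,l\notin\{v,j\}$. They are connected, and none is used twice.

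All unused terms are nonnegative. Equations (3) and (10) now give

$$
b_g(G)-b_g(G-v)\le\frac{10\pi^2}{\ln g}+2C_1\big(g^{-1/80}+g^{-1}\big),
$$

which implies (7). ∎

### B. Combinatorial law for binding

Take $\nu(G)$ disjoint connected triplets in a protected graph. Equations (4) and (6) bound its binding from below. For an upper bound, remove these $3\nu$ particles one at a time using (7). By maximality, what remains consists of isolated pairs and single particles, whose Hamiltonian is nonnegative. Thus

$$
\frac{a_1\,\nu(G)}{\ln(2+g)}\le b_g(G)\le\frac{3C\,\nu(G)}{\ln(1+g)} .
\tag{11}
$$

We can now impose the calibration of [6]. For $X=\Lambda$ or $\Delta$, the coupling $d_X(\lambda)=\lambda^2g_X(\lambda)/4$ fixes the trimer ground state:

$$
\lambda^2\,b_{g_X(\lambda)}(X)/4=B_3 .
\tag{12}
$$

The function $g\mapsto b_g(X)$ is continuous, convex and non-increasing. By (11) it is positive and tends to zero, so it is strictly decreasing. Hence (12) has a unique solution for $\lambda^2\ge4B_3/b_0(X)$, and $g_X(\lambda)$ increases continuously from $0$ to $\infty$.

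The two calibrations therefore run through the *same* operators $h_g$. They differ only in the cutoff and the energy unit attached to each $g$. In particular, every bound state obtained with $d_\Lambda$ has an exactly rescaled copy with $d_\Delta$.

**Corollary.** *There is a universal $K$ such that the following holds for either calibration and every cutoff with $g_X(\lambda)\ge1$.*

*(i) If $G$ is protected, then*

$$
\frac{\nu(G)}K\,B_3\le B(G)\le K\,\nu(G)\,B_3,\qquad 0\le B(G)-B(G-v)\le KB_3 .
\tag{13}
$$

*(ii) If $G$ is not protected, it collapses: $B(G)\ge\lambda^2b_0(\Lambda)/4$, with $b_0(\Lambda)>0$.*

*Proof.* We have $B(G)/B_3=b_g(G)/b_g(X)$, and $\ln(2+g)\le2\ln(1+g)$ for $g\ge1$. Part (i) follows from (7) and (11) with $K=6C/a_1$. For (ii), apply (4) to a connected triplet outside $\mathcal G$, and use (6) at $g=0$. ∎

Thus no protected graph collapses under $d_\Lambda$, however many loops it has, and the conjecture of [6] is false. The same proof covers the cyclically summed regulator of [7]. That force is at least as large as the one in (2), and at most $3g\,\mathrm e^{-R^2}$ on the state of Lemma 1.

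Equation (13) also limits what a loop can do. Adding an edge at $v$, and protecting the newly connected triplets, leaves $G-v$ unchanged. It therefore changes $B$ by at most $KB_3$. Each independent loop contributes at most this amount.

For $N\ge3$, the corollary gives the following orders of magnitude, uniformly in the cutoff.

| Protected graph | $B/B_3$, up to universal factors |
|---|---|
| $N$-star | $1$ |
| $N$-line, $N$-circle, $N$-full | $N$ |
| $A_nB_m$ with only $AB$ pairs resonant | $\min(n,m)$ |

The star has $\binom{N-1}2$ connected triplets but bounded binding, so the triplet-counting rule cannot persist at large $N$. The binding of the circle grows linearly, which answers the question in [7] of whether it tends to zero.

### C. Comparison with the numerical results

Our results concern the extrapolation of the data in [6], and do not question the data themselves. By (11) and (12), $\ln g_X$ is of order $\lambda^2/B_3$ at large cutoff. The 3-body term in (1) then exceeds $\lambda^2/4$ throughout a region of size $\sim B_3^{-1/2}$, which does not shrink as $\lambda\to\infty$. This core prevents the collapse.

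The following estimate, which is not used in any proof, suggests why a collapse appeared to occur. The fits in [6] give $b_0(\Delta)/b_0(\Lambda)\approx505$. If the core is modeled by a hyperspherical wall, the ground-state wave number is proportional to the largest zero of the Bessel function $K_{is}$, approximately $2\exp\{[\arg\Gamma(1+is)-\pi]/s\}$. With the exponents of Sec. V, the corresponding energy ratio is about $1.2\times10^4$. Under $d_\Lambda$, the binding of the $\Delta$ should thus grow by a further factor of order 20 before leveling off. Over a finite range of cutoffs this can resemble a divergence.

Part (ii) of the corollary also corrects the rule in [6] that a graph containing a triangle needs the force only on its triangles. Under that rule the paw (a triangle with one pendant edge) collapses. The collapse is slow: with the fit of [6], our lower bound is $1.18\times10^{-4}\lambda^2$, which only reaches their $B_3=0.01$ near $\lambda=10$.

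## IV. The $N$-circle and the unitary loop conjecture

One may ask whether another 3-body force could separate trees from loops. We keep the resonant pair potential and replace $g\,\mathrm e^{-\sigma^2}$ in (2) by any bounded, nonnegative, non-increasing function $w(\sigma)$. It acts on the connected triplets and may depend on $\lambda$ in any way. Let $b(G;w)$ be the resulting binding and $n_3(G)$ the number of connected triplets. The trimer binding $b(\Lambda;w)$ may be taken with any labeling.

A *chain* is a sequence of distinct consecutive edges such that every loop containing one of them contains them all. A path whose interior vertices have degree two is an example, and so is the entire $N$-circle.

**Theorem 2.** *There is a universal $K_1$ with the following properties.*

*(i) For every graph,*

$$
b(G;K_1w)\le K_1\,n_3(G)\,b(\Lambda;w).
\tag{14}
$$

*(ii) Suppose $G$ is connected and the edges lying on loops can be partitioned into chains of at least $n\ge2$ edges each. Then, with $T$ running over the spanning trees of $G$,*

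$$
b\big(G;(1+K_1/n)\,w\big)\le\max_Tb(T;w)+\frac{K_1}n\,n_3(G)\,b(\Lambda;w).
\tag{15}
$$

Multiplying by $\lambda^2/4$ turns these into statements about collapse. If $w$ stabilizes the $\Lambda$, then $K_1w$ stabilizes every graph. If $w$ stabilizes the $N$-lines, and hence the $\Lambda$ trimers they contain, then $(1+K_1/N)w$ stabilizes the $N$-circle. The same comparison holds for any graph after its edges have been subdivided sufficiently often. The presence of a loop therefore cannot force a fixed relative increase of the repulsion.

*Proof.* Put $\ell_e^2=z_e=1+r_e^2$, write $e\sim f$ for distinct edges sharing a vertex, and define

$$
Q=\sum_{\{e,f\}:\,e\sim f}\frac1{z_e+z_f},\qquad W=\sum_{t\ \text{connected}}w(\sigma_t).
$$

*Step 1: a force that stabilizes the $\Lambda$ dominates $Q$.* Using (5) at $R=\max(\sigma,R_0)$ and the monotonicity of $w$, we find $w(\sigma)+b(\Lambda;w)\ge a/(\sigma^2+R_0^2)$. If $e\sim f$ span the triplet $t$, then $\sigma_t^2+R_0^2\le3R_0^2(z_e+z_f)$. A triplet contains at most three such pairs, so

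$$
Q\le\frac{9R_0^2}a\,\big[W+n_3(G)\,b(\Lambda;w)\big].
\tag{16}
$$

*Step 2: a multiple of $Q$ stabilizes every graph.* We complete a square, as in the usual proof of Hardy's inequality. For a real vector field $X$ on $\mathbb R^{3N}$, the inequality $\|\nabla\psi+X\psi\|^2\ge0$ gives $-\nabla^2\ge\nabla\!\cdot\!X-|X|^2$.

Let $\mathbf A=-\nabla\ln u$. It satisfies $\nabla\!\cdot\!\mathbf A=|\mathbf A|^2+c\,\mathrm e^{-r^2}$. It is smooth and $|\mathbf A|\le1/r$, so $|\mathbf A|\le\text{const}/\sqrt{1+r^2}$. For $e=ij$, let $X_e$ have the components $\mathbf A(\mathbf r_i-\mathbf r_j)$ on particle $i$ and $-\mathbf A(\mathbf r_i-\mathbf r_j)$ on particle $j$. Take

$$
X=\sum_e\chi_eX_e,\qquad\chi_e=\prod_{f\sim e}\chi(\ell_f/\ell_e),
$$

where $\chi$ rises smoothly from $0$ on $(-\infty,1]$ to $1$ on $[2,\infty)$.

An edge with $\chi_e\ne0$ is strictly shorter than all adjacent edges. Such edges share no vertices, so $|X|^2$ has no cross terms. It follows that

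$$
h_0(G)\ge\sum_e\Big[\chi_e(1-\chi_e)|\mathbf A(\mathbf r_e)|^2-(1-\chi_e)\,c\,\mathrm e^{-r_e^2}+\tfrac12X_e\!\cdot\!\nabla\chi_e\Big].
$$

Let $m_e$ count the edges $f\sim e$ with $\ell_f\le2\ell_e$. Then $1-\chi_e\le m_e$ and $|\nabla\chi_e|\le\text{const}\cdot m_e/\ell_e$. Since $\mathrm e^{-r_e^2}\le1/z_e$, each bracket is at least $-\text{const}\cdot m_e/z_e$. Each edge counted by $m_e$ obeys $z_e+z_f\le5z_e$. Hence, with a universal $C_2$,

$$
h_0(G)+C_2Q\ge0 .
\tag{17}
$$

Together with (16), this proves (i) for any $K_1\ge9R_0^2C_2/a$.

*Step 3: localization on spanning trees.* We use a partition of unity that preferentially cuts long edges:

$$
J_T^2=\frac1U\prod_{e\notin T}z_e,\qquad U=\sum_T\prod_{e\notin T}z_e .
$$

At each configuration, regard $J_T^2$ as a probability distribution on spanning trees. Let $I_e$ be the indicator of $e\notin T$, and put $p_e=\langle I_e\rangle$.

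The function $U$ is the first Symanzik polynomial. It equals $\det\sum_ez_e\gamma_e\gamma_e^{\mathsf T}$, where $\gamma_e$ lists the signed incidences of $e$ on a fundamental set of loops [15]. Since $\ln\det$ is concave on positive matrices, $\ln U$ is concave in the $z_e$. Direct differentiation gives

$$
z_ez_f\,\frac{\partial^2\ln U}{\partial z_e\,\partial z_f}=\operatorname{Cov}(I_e,I_f)-\delta_{ef}\,p_e .
$$

Therefore $\operatorname{Var}\big(\sum_e\xi_eI_e\big)\le\sum_ep_e\xi_e^2$ for all real $\xi_e$.

Now $\nabla\ln J_T^2=\sum_e(I_e-p_e)\nabla\ln z_e$ and $|\nabla\ln z_e|^2\le8/z_e$. Applying the variance bound to each Cartesian component, we get

$$
\mathcal L=\frac18\big\langle|\nabla\ln J_T^2|^2\big\rangle\le\sum_e\frac{p_e}{z_e}.
$$

The Hamiltonian of $G$ is at least that of $T$ minus $c\sum_{e\notin T}1/z_e$, because the omitted 3-body terms are nonnegative. Equation (3) then yields, for every connected graph,

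$$
h_0(G)+W+(1+c)\sum_e\frac{p_e}{z_e}\ge-\max_Tb(T;w).
\tag{18}
$$

*Step 4: long chains.* An edge on no loop has $p_e=0$. Consider a chain with $m\ge n$ edges and put $Z=z_1+\dots+z_m$.

If $T$ omits a chain edge $e$, the unique loop in $T+e$ contains the whole chain. Thus $T$ omits at most one chain edge, and the $p_e$ of the chain sum to at most 1. For another chain edge $f$, the map $T\mapsto T+e-f$ is a bijection from the trees omitting $e$ to those omitting $f$. It multiplies weights by $z_f/z_e$. Hence $p_e/z_e$ is constant along the chain, and at most $1/Z$.

On the other hand, the Cauchy–Schwarz inequality gives

$$
\sum_{\alpha=1}^{m-1}\frac1{z_\alpha+z_{\alpha+1}}\ge\frac{(m-1)^2}{2Z}\ge\frac n8\cdot\frac mZ .
$$

Summing over the chains, we obtain $\sum_ep_e/z_e\le8Q/n$. Equations (16) and (18) prove (ii) for any $K_1\ge72(1+c)R_0^2/a$. ∎

## V. The discrete scaling patterns

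The conjectured scaling factors refer to the zero-range theory. There the pairs obey scale-invariant Bethe–Peierls conditions. In addition, as the hyperradius $\rho$ of a connected triplet $t$ vanishes with the other particles at generic positions, the wave function obeys the standard 3-body condition [1, 5]

$$
\Psi\sim\rho^{-2}\sin\!\big[s_t\ln(\rho/\rho_t)\big]\,\Phi_t(\Omega)\,\mathcal A_t .
\tag{19}
$$

Here $\rho_t$ is the 3-body parameter, $\Phi_t$ is the hyperangular function, and $\mathcal A_t$ depends on the remaining coordinates. The exponent $s_t$ is the positive root of

$$
s\cosh\frac{\pi s}2=\frac{4k}{\sqrt3}\sinh\frac{\pi s}6 .
\tag{20}
$$

For the $\Lambda$, $k=1$ and $s_\Lambda\approx0.4137$. For the $\Delta$, $k=2$ and $s_\Delta\approx1.0062$ [5].

**Theorem 3.** *The ratio $s_\Delta/s_\Lambda$ is irrational. For a connected graph with $N\ge3$, the dilations that preserve all conditions (19) are*

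*(i) the integer powers of $\mathrm e^{\pi/s_\Delta}\approx22.7$, if the graph is complete;*

*(ii) the integer powers of $\mathrm e^{\pi/s_\Lambda}\approx1986.1$, if it has no triangle;*

*(iii) only the identity, in all other cases.*

*Proof.* Suppose $s_\Lambda=p\xi$ and $s_\Delta=q\xi$, with distinct positive integers $p,q$ and $\xi>0$. With $y=\mathrm e^{\pi\xi/6}>1$, Eq. (20) becomes

$$
p\xi\,(y^{3p}+y^{-3p})=\tfrac4{\sqrt3}(y^p-y^{-p}),\qquad q\xi\,(y^{3q}+y^{-3q})=\tfrac8{\sqrt3}(y^q-y^{-q}).
\tag{21}
$$

Eliminating $\xi$ gives

$$
2p\,(y^{3p}+y^{-3p})(y^q-y^{-q})=q\,(y^{3q}+y^{-3q})(y^p-y^{-p}).
$$

The leading powers $3p+q$ and $3q+p$ differ, so this is a nontrivial polynomial equation with integer coefficients. Thus $y$ is algebraic, and by (21) so is $\xi$.

The Gelfond–Schneider theorem [16] states that every value of $\alpha^\beta$ is transcendental if $\alpha\ne0,1$ is algebraic and $\beta$ is algebraic but not rational. It applies to $y=(-1)^{-i\xi/6}$, which is a contradiction.

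A dilation by $\kappa$ preserves (19) exactly when $s_t\ln\kappa\in\pi\mathbb Z$. A connected graph has only $\Delta$ triplets if it is complete, only $\Lambda$ triplets if it has no triangle, and both kinds otherwise. In the last case, irrationality forces $\kappa=1$. ∎

Additional 4-body or higher conditions cannot enlarge these symmetry groups. Among the six 4-body graphs, only the full graph admits the factor $22.7$. The circle belongs with the line and the star. The paw and the slash (the full graph minus one edge) admit no discrete scaling at all.

## VI. Conclusions

Unitary graphs are classified by their connected triplets:

1. With the Gaussian forces of [6], collapse occurs exactly when a connected triplet lacks the 3-body force. Otherwise, either calibration gives a binding energy of order $\nu(G)B_3$ and separation energies of at most order $B_3$.
2. For any monotone local 3-body force, a universal multiple of the strength needed by the $\Lambda$ suffices for all graphs. Loops made of long chains need asymptotically no more than their spanning trees.
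3. The only graphs that can have an exact discrete scaling symmetry are the complete graphs ($22.7$) and the triangle-free graphs ($1986.1$).

We have not optimized the constants, and the numbers in Sec. III C show that $K$ must be large. We prove bounds uniform in the cutoff, but not the convergence of $B(G)/B_3$, nor which graphs lie strictly below their breakup thresholds. Theorem 3 concerns exact symmetries of the contact conditions and does not exclude approximate regularities among a few levels.
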